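\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Toric vector bundles and rank one quotients]{Positivity of toric vector bundles via rank one quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hering, Musta\c{t}\u{a} and Payne proved that the invariant curves of a complete toric variety detect nefness and ampleness of toric vector bundles, and that the global sections of a nef toric vector bundle have no common zero. We deduce both theorems, in arbitrary characteristic and without assuming smoothness or projectivity, from one elementary inequality for orders of vanishing. The inequality shows more: for a nef toric vector bundle $\cE$, the line bundle $\cO(1)$ has a nonzero section on the normalization of every subvariety of $\PP(\cE)$.
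\end{abstract}

\keywords{Toric variety, toric vector bundle, nef, ample}

\maketitle

\section{Introduction}

An equivariant line bundle on a complete toric variety $X$ is generated on each invariant affine chart by an eigensection of the torus. If the bundle has nonnegative degree on all invariant curves, then its support function is concave, and so these local generators extend to $X$. This one observation shows that the bundle is nef and that it has no base points. The purpose of this note is to show that it also accounts for the corresponding results in every rank.

Those results are the two main theorems of Hering, Musta\c{t}\u{a} and Payne \cite{HMP}. The first, Theorem~\ref{criterion} below, reduces nefness and ampleness of a toric vector bundle $\cE$ to the same properties of its restrictions to the invariant curves. Their proof of the nef case degenerates a curve in $\PP(\cE)$ to an invariant cycle by a sequence of flat limits; see \cite{FMSS} for the general principle and \cite{BHN}, \cite[Lemma~4.2]{Yu} for later versions of the argument. For the ample case they show that $X$ is projective, apply the nef case to a twisted symmetric power of $\cE$, and return to $\cE$ by general theorems on ample vector bundles. The second result, Theorem~\ref{sections} below, provides a section of a nef toric vector bundle that is nonzero at a given point. It has a separate and much longer proof \cite[\S\S5--6]{HMP}, based on Klyachko's classification, on continuous interpolations of the Klyachko filtrations, and on equivariant splittings over pairs of adjacent charts.

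We obtain both theorems from Proposition~\ref{key}, which can be described as follows. Take a frame of eigensections of $\cE$ on one chart, ordered by weight, and pull it back to a normal variety $Z$ mapping to $\PP(\cE)$ whose image in $X$ meets the torus. Then \emph{the first member of the frame that is not identically zero on $Z$ has no poles on $Z$}. Taking for $Z$ a curve gives nefness, taking subvarieties of all dimensions gives ampleness, and taking $Z=\PP(\cE)$ gives the nonvanishing section. To rule out a pole along a given divisor, we choose a rank one quotient of $\cE$ adapted to that divisor and use the concavity of its support function.

The proof needs no degenerations, symmetric powers, classification theorem or splitting over pairs of charts. Beyond the basic facts on toric varieties in \cite{Fulton}, we quote only the Nakai--Moishezon criterion, and only for ampleness. For the nef criterion taken by itself, the degeneration argument is already very short, and it applies to more general torus actions. The gain in that case is a more elementary proof that exhibits a section. The gain in length comes from the fact that the same inequality also gives the ample criterion and replaces the whole proof of the second theorem.

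Several ingredients are borrowed. The subdivision of the fan in Section~\ref{quotients}, the idea of extending an eigensection of extremal weight, and the use of convexity along a general segment all appear in \cite[\S\S5--6]{HMP}. Our functions $\varphi_\lambda$ are, up to sign conventions, the values of the piecewise linear valuation that Kaveh and Manon \cite{KM} attach to $\cE^\vee$, which encodes the filtrations of Payne \cite{Payne}. Nefness and ampleness have been expressed as convexity conditions by N{\o}dland \cite[Proposition~8.6]{Nodland} and by Kaveh and Manon \cite[Theorem~2.12]{KM}, but both take the criterion of \cite{HMP} as input. To our knowledge, Proposition~\ref{key} and its proof are new.

\section{Rank one quotients of toric vector bundles}\label{quotients}

The ground field $k$ is algebraically closed, of any characteristic, and all varieties are irreducible. With the notation of \cite{Fulton}, let $X=X(\Delta)$ be a complete toric variety with torus $T$, character lattice $M$ and dual lattice $N$. A \emph{wall} of a fan is a cone of codimension one.

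Let $\cE$ be a toric (that is, $T$-equivariant) vector bundle of rank $r\geq1$ on $X$, and let $\pi\colon\PP(\cE)\to X$ be its bundle of one-dimensional quotients. By definition, $\cE$ is nef or ample when $\cO(1)$ on $\PP(\cE)$ has that property. We say that $\cE$ is \emph{nef on invariant curves} if $\cE|_C$ is nef for each invariant curve $C\subseteq X$, and similarly for ample. We use these hypotheses only through the following immediate consequence: every quotient line bundle of $\cE|_C$ has nonnegative degree in the first case, and positive degree in the second.

Let $E$ be the fiber of $\cE$ at the identity of $T$. We identify $e\in E$ with the invariant section over $T$ through $e$, so that the eigensections of $\cE|_T$ are the products $\chi^ue$ with $u\in M$. For each maximal cone $\sigma\in\Delta$ we fix a frame of $\cE|_{U_\sigma}$ of the form
\begin{equation}\label{frame}
s_1=\chi^{u_1}e_1,\ \ldots,\ s_r=\chi^{u_r}e_r,
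\end{equation}
where $e_1,\ldots,e_r$ is a basis of $E$. Such a frame exists by a standard argument \cite[Proposition~2.1.1]{Klyachko}. Since $\Gamma(U_\sigma,\cE)$ is spanned by eigensections, some $r$ of them give a basis of the fiber at the fixed point $x_\sigma$. The subset of $U_\sigma$ where they are dependent is closed and invariant and misses $x_\sigma$, so it is empty.

Cut $\Delta$ along all the hyperplanes $(u_i-u_j)^\perp$, where $u_i\neq u_j$ occur in the same frame. This gives a fan $\Delta'$, whose maximal cones we call \emph{chambers}, and a birational toric morphism $p\colon X(\Delta')\to X$. On a chamber contained in $\sigma$, the linear functions $u_1,\ldots,u_r$ in \eqref{frame} are totally ordered. If a wall $\tau$ of $\Delta'$ lies in a wall of $\Delta$, then $p$ maps the curve $V(\tau)$ isomorphically onto an invariant curve of $X$. Otherwise $p$ contracts $V(\tau)$ to a point.

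\medskip

A nonzero linear form $\lambda\colon E\to k$ extends to a map from the space $E\otimes k(X)$ of rational sections of $\cE$ to $k(X)$. Let $\cL_\lambda\subseteq k(X)$ be the image of $p^*\cE$ under this map. On the chart of a chamber $\gamma\subseteq\sigma$, this sheaf is generated by the functions $\lambda(e_i)\chi^{u_i}$. It is therefore generated by the single character $\chi^{u_\gamma}$, where $u_\gamma$ is the smallest on $\gamma$ of those $u_i$ with $\lambda(e_i)\neq0$. Thus $\cL_\lambda$ is a quotient line bundle of $p^*\cE$. Its support function, the continuous function on $N_\RR$ that equals $u_\gamma$ on each chamber $\gamma$, is given by
\begin{equation}\label{support}
\varphi_\lambda(v)=\min\{\pair{u_i}{v}\mid\lambda(e_i)\neq0\}\qquad\text{for }v\in\sigma.
\end{equation}
The next lemma is the usual concavity argument for line bundles, applied to $\cL_\lambda$.

\begin{lemma}\label{concave}
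Let $\gamma$ be a chamber contained in the maximal cone $\sigma\in\Delta$. If $\cE$ is nef on invariant curves, then
\[
\pair{u_\gamma}{v}\geq\varphi_\lambda(v)\qquad\text{for all }v\in N_\RR.
\]
If $\cE$ is ample on invariant curves, then the inequality is strict for $v\notin\sigma$.
\end{lemma}

\begin{proof}
For a general point $w$ in the interior of $\gamma$, the segment $[w,v)$ avoids the cones of $\Delta'$ of codimension at least two and meets the walls transversally. The function $u_\gamma-\varphi_\lambda$ is continuous and piecewise linear on $[w,v]$, and it vanishes near $w$.

Suppose that the segment passes from a chamber $\gamma_1$ to a chamber $\gamma_2$ through a wall $\tau$. Write $u_{\gamma_1}-u_{\gamma_2}=dm$, where $m$ is the generator of $\tau^\perp\cap M$ that is nonnegative on $\gamma_2$. At this crossing the slope of our function changes by $d\pair{m}{v-w}$, a positive multiple of $d$. Since $\chi^m$ is a coordinate on $V(\tau)\simeq\PP^1$ vanishing at $x_{\gamma_2}$, the integer $d$ is the degree of $\cL_\lambda|_{V(\tau)}$. This line bundle is a quotient of $p^*\cE|_{V(\tau)}$, which is either trivial or the restriction of $\cE$ to an invariant curve. Hence $d\geq0$, and the inequality follows.

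If $v\notin\sigma$, then one of the walls crossed before $v$ lies in the boundary of $\sigma$. In the ample case $d>0$ for that wall.
\end{proof}

\section{The criterion for nefness and ampleness}

In this section we prove the first main theorem of \cite{HMP}.

\begin{theorem}[{\cite[Theorem~2.1]{HMP}}]\label{criterion}
Let $\cE$ be a toric vector bundle on a complete toric variety. Then $\cE$ is nef precisely when it is nef on invariant curves, and ample precisely when it is ample on invariant curves.
\end{theorem}

The proof rests on the following extension property. Fix a maximal cone $\sigma\in\Delta$ and a chamber $\gamma\subseteq\sigma$, and number the frame \eqref{frame} so that
\[
u_1\leq\cdots\leq u_r\quad\text{on }\gamma.
\]
We regard rational sections of $\cE$ as rational sections of $\cO(1)$ on $\PP(\cE)$.

\begin{proposition}\label{key}
Let $g\colon Z\to\PP(\cE)$ be a morphism from a normal variety such that the image of $f=\pi\circ g$ meets $T$. Let $i$ be the least index for which the rational section $g^*s_i$ of $g^*\cO(1)$ is nonzero.
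\begin{enumerate}
\item[i)] If $\cE$ is nef on invariant curves, then $g^*s_i$ is regular on $Z$.
\item[ii)] If $\cE$ is ample on invariant curves, $Z$ is complete and $f$ is not constant, then moreover $g^*s_i$ vanishes along some divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
The index $i$ exists because $s_1,\ldots,s_r$ generate $\cE$ over $T$. Let $D$ be a prime divisor on $Z$. For a section $s$ of $\cE|_T$ put $\nu(s)=\ord_D(g^*s)\in\ZZ\cup\{\infty\}$, and define $v\in N$ by $\pair{u}{v}=\ord_D(f^*\chi^u)$. Then
\[
\nu(\chi^ue)=\pair{u}{v}+\nu(e).
\]
Choose a maximal cone $\sigma'\in\Delta$ such that $f$ maps the generic point of $D$ into $U_{\sigma'}$, and let $s'_j=\chi^{u'_j}e'_j$ be the frame on $U_{\sigma'}$. Functions and sections that are regular on $U_{\sigma'}$ acquire no pole along $D$, so $v\in\sigma'$ and $\nu(s'_j)\geq0$ for all $j$.

The linear subspace $\{e\in E\mid\nu(e)>\nu(e_i)\}$ contains $e_1,\ldots,e_{i-1}$ but not $e_i$. Let $\lambda$ be a linear form that vanishes on this subspace and not on $e_i$. By the numbering of the frame, we have $u_\gamma=u_i$ for this $\lambda$. By \eqref{support} applied to $\sigma'$, there is an index $j$ with $\varphi_\lambda(v)=\pair{u'_j}{v}$ and $\lambda(e'_j)\neq0$. Lemma~\ref{concave} gives $\pair{u_i}{v}\geq\pair{u'_j}{v}$, and the choice of $\lambda$ gives $\nu(e_i)\geq\nu(e'_j)$. Adding these, we get
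\begin{equation}\label{inequality}
\nu(s_i)=\pair{u_i}{v}+\nu(e_i)\ \geq\ \pair{u'_j}{v}+\nu(e'_j)=\nu(s'_j)\ \geq\ 0.
\end{equation}
As $Z$ is normal and $D$ is arbitrary, this proves i).

In the situation of ii), the function $f^*\chi^u$ is nonconstant for some $u\in\sigma^\vee\cap M$, so it has a pole along some prime divisor $D$. For this $D$ we have $v\notin\sigma$. By Lemma~\ref{concave}, the first inequality in \eqref{inequality} is then strict.
\end{proof}

\begin{corollary}\label{effective}
Let $g\colon Z\to Y$ be the normalization of a closed subvariety $Y\subseteq\PP(\cE)$. If $\cE$ is nef on invariant curves, then $g^*\cO(1)$ has a nonzero section. If $\cE$ is ample on invariant curves and $\dim Y>0$, then the section can be chosen to have nonzero divisor.
\end{corollary}

\begin{proof}
If $\pi(Y)$ is a point, take a linear form that does not vanish identically on $Y$. Otherwise, let $V$ be the closure of the orbit containing the generic point of $\pi(Y)$. It is a complete toric variety whose torus is a direct factor of $T$. Thus $\cE|_V$ is a toric vector bundle, and the invariant curves of $V$ are invariant curves of $X$. Now apply Proposition~\ref{key} to $\cE|_V$.
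\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Nefness and ampleness pass to closed subvarieties, which gives one implication in each case. If $\cE$ is nef on invariant curves, then $\cO(1)$ has nonnegative degree on every curve in $\PP(\cE)$ by Corollary~\ref{effective}, so $\cE$ is nef.

Now let $\cE$ be ample on invariant curves. The Nakai--Moishezon criterion states that a line bundle $L$ on a complete variety is ample if $(L^{\dim Y}\cdot Y)>0$ for every closed subvariety $Y$; see \cite{Kleiman} or \cite[Appendix~A, Theorem~5.1]{Hartshorne}. We check this for $L=\cO(1)$ by induction on $d=\dim Y$, the case $d=0$ being clear. For $d>0$, the divisor given by Corollary~\ref{effective} pushes forward under the finite map $g$ to a nonzero effective cycle $W$ of dimension $d-1$. By the projection formula, $(L^d\cdot Y)=(L^{d-1}\cdot W)>0$.
\end{proof}

\begin{remark}
The later members of the frame may well have poles. On $\PP^1$ with coordinate $t$, take the bundle with global frame $e_1$, $te_2$. On the chart $t\neq\infty$ it also has the frame $s_1=e_1$, $s_2=t(e_1+e_2)$. The section $s_2$ has a pole at infinity, but on the curve $\{s_1=0\}\subset\PP(\cE)$ it agrees with the regular section $te_2$. In general no choice of frames avoids such poles, since an ample toric vector bundle need not be globally generated; see \cite[\S4]{HMP} and \cite{DJS}.
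\end{remark}

\section{Nonvanishing sections and trivial bundles}

The second main theorem of \cite{HMP} is the case $Z=\PP(\cE)$ of Proposition~\ref{key}.

\begin{theorem}[{\cite[Theorem~6.1]{HMP}}]\label{sections}
Let $\cE$ be a nef toric vector bundle of positive rank on a complete toric variety $X$. Then for each $x\in X$, some global section of $\cE$ is nonzero at $x$.
\end{theorem}

\begin{proof}
Choose a maximal cone $\sigma$ with $x\in U_\sigma$, and apply Proposition~\ref{key} to the identity map of the normal variety $\PP(\cE)$. Here $i=1$, so $s_1$ lies in $H^0(\PP(\cE),\cO(1))=H^0(X,\cE)$. Being part of a frame, it has no zero on $U_\sigma$.
\end{proof}

For completeness we include the application to trivial bundles. The induction on the rank is the one used in \cite{HMP}.

\begin{corollary}[{\cite[Theorem~6.4]{HMP}}]
Let $\cE$ be a toric vector bundle of rank $r$ on a complete toric variety $X$. If $\cE|_C\simeq\cO_C^{\oplus r}$ for all invariant curves $C$, then $\cE\simeq\cO_X^{\oplus r}$, the isomorphisms not being required to be equivariant.
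\end{corollary}

\begin{proof}
Assume $r\geq1$. The bundle $\cE$ is nef by Theorem~\ref{criterion}, so we have the global eigensection $s_1$ of the previous proof. On each invariant curve it vanishes everywhere or nowhere. It is nonzero at $x_\sigma$, and any two fixed points are joined by a chain of invariant curves, so it is nonzero at all fixed points. Its zero locus, being closed and invariant, is therefore empty. The quotient $\cE/\cO_Xs_1$ is then a toric vector bundle that is trivial on all invariant curves, hence trivial by induction on $r$. The extension splits because $H^1(X,\cO_X)=0$ \cite[\S3.5]{Fulton}.
\end{proof}

\section{A question}

Corollary~\ref{effective} treats the subvarieties of $\PP(\cE)$ one at a time, and does not say whether powers of the resulting sections come from $\PP(\cE)$. In particular, our method does not decide the following.

\begin{question}
For which nef toric vector bundles $\cE$ is some positive power of $\cO(1)$ globally generated on $\PP(\cE)$?
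\end{question}

\end{document}
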